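\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Conditional quantum logic with one detected photon and no recoil error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a way to entangle two trapped atoms, and to perform a CNOT gate on
them, by detecting one scattered photon, in which the atomic motion drops out
of the conditional operation exactly. Each atom leaves an excited level either
spontaneously, or under a laser pulse that drives a second transition in the
spatial and temporal mode seen by the detector. We prove that the two
amplitudes are proportional as operators on the motion. This holds for any
trap that is the same for the two final levels, for any temperature, aperture
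and pulse strength, and for any dephasing of the excited level. Only multiple
scattering then limits the fidelity, which can approach one at any temperature
with a success probability linear in the detection efficiency. By contrast,
the usual single-photon scheme with single-mode collection keeps a motional
error at every nonzero temperature, even after the best unitary correction of
the recoil.
\end{abstract}

\maketitle

\section{Introduction}

Two atoms that never interact can be entangled by detecting a photon that
either of them might have emitted \cite{Cabrillo,Bose}. Protsenko, Reymond,
Schlosser and Grangier showed that the same detection can perform a unitary
operation, in particular a controlled-not (CNOT) gate \cite{PRSG}. Since one
photon is enough, the success probability is linear in the detection
efficiency $\eta$. The difficulty is that only the emitting atom recoils, so
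the motion records which atom it was. The fidelity factor of the gate in
Ref.~\cite{PRSG} is
\begin{equation}
 \frac{1-D(T)}{1+2\xi},\qquad D(T)\approx 1-e^{-T/T_{cr}}, \label{old}
\end{equation}
where $\xi$ measures multiple scattering and $T_{cr}\approx20~\mu$K for their
dipole traps. A weaker excitation reduces $\xi$ but leaves $D(T)$ unchanged.
Motion was the main limitation of the first single-photon experiment with ions
\cite{Slodicka}, and it is still among the leading errors in a recent one
\cite{Liu}.

Several remedies are known. Strong confinement and forward scattering reduce
the recoil error \cite{Cabrillo,Luo}. In two-photon schemes both atoms emit,
so their recoils are alike \cite{Simon,Barrett,Duan}, up to timing effects
that can be controlled \cite{Yu,Kikura}; the success probability is then of
order $\eta^2$. Reflecting the photon from the second qubit restores a linear
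scaling, but uses a strongly coupled cavity \cite{Hartung}. For single-photon
schemes in free space, the best remedy known to us is that of Apol\'in and
Nadlinger, who undo the recoil after the detection with a spin-dependent force
\cite{Apolin}. It reduces the error considerably, but it is approximate,
because emission into a focused mode does not act unitarily on the motion.

In this paper we remove the motional error exactly, while still detecting only
one photon. We keep the symmetry of the two-photon schemes, but the second
emission is \emph{stimulated}, so its photon does not have to be detected. The
proportionality of stimulated and spontaneous amplitudes is an old idea, used
for example to characterize photon-pair sources \cite{Liscidini}. We show that
for a suitable atom it is an operator identity, valid to all orders in the
laser fields and in the recoil. Section II proves this identity. Section III
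gives the conditional state, including all orders of multiple scattering, and
applies it to Bell's inequalities. Section IV evaluates the success
probability for hot atoms. Section V constructs the CNOT gate and gives the
bound that replaces Eq.~(\ref{old}). We end with the experimental requirements
and the limits of the model.

\section{Preparing Bell states without recoil}

Each atom starts in a level $\ket s$, which a pump laser couples to an excited
level $\ket e$. Among the levels to which $\ket e$ decays are two stable
levels $\ket g$ and $\ket h$. Photons from $e\to h$ are sent to the detectors.
A second laser, called the stimulating laser, drives $e\leftrightarrow g$. No
laser couples to $\ket h$.

We use the rotating-wave and Markov approximations \cite{GZ} and set
$\hbar=1$. In the rotating frame, the Hamiltonian of one atom is
\begin{equation}
 H=H_0(t)+K(t)\big(\ket g\bra g+\ket h\bra h\big)
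 +\Big[S(t)\ket g\bra e+\sum_{a,\mu}L_{a\mu}B^\dagger_{a\mu}(t)\ket a\bra e
 +\mathrm{h.c.}\Big]. \label{H}
\end{equation}
Here $a$ runs over all lower levels, and $\mu$ labels the direction and
polarization of a photon. The fields obey
$[B_{a\mu}(t),B^\dagger_{a'\mu'}(t')]=\delta_{aa'}\delta_{\mu\mu'}\delta(t-t')$
and start in the vacuum $\ket\vac$. The decay rates are defined by
$\sum_\mu L_{a\mu}^\dagger L_{a\mu}=\gamma_a$, and $\Gamma=\sum_a\gamma_a$. The
term $S$ describes the stimulating laser. The term $H_0$ acts only within the
levels other than $g$ and $h$. It contains the pump and is otherwise
arbitrary.

The quantities $H_0$, $K$, $S$ and $L_{a\mu}$ are operators on a space
$\mathcal M$ of all the remaining variables. These include the motion, any
bath, and the second atom with its own radiation field. The initial state of
the motion and the bath is arbitrary, and we take it pure by adding a
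purifying system to $\mathcal M$. The trap may be anharmonic, time dependent,
or shared by the two atoms. We assume that the atoms do not exchange photons,
and that the \emph{same} operator $K$ acts in $g$ and in $h$.

The optical system selects one spatial and temporal mode of the $e\to h$
field, with annihilation operator
\begin{equation}
 b=\sum_\mu\int dt\,v_\mu^*(t)B_{h\mu}(t),\qquad [b,b^\dagger]=1 .
\end{equation}
All losses are included by adding modes $\mu$ with $L_{h\mu}=0$. The atom is
coupled to the selected mode by the operator
$E(t)=\sum_\mu v_\mu^*(t)L_{h\mu}$. The scheme rests on the matching condition
\begin{equation}
 S(t)=\alpha E(t), \label{match}
\end{equation}
where $\alpha>0$ is a constant, the same for both atoms.

For an atom at position $\mathbf r$ in free space,
$L_{h\mu}\propto e^{-i\mathbf k_\mu\cdot\mathbf r}$. For a mode with temporal
profile $f$ we then have
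\begin{equation}
 E(t)=\sqrt{\gamma_h\eta}\,f^*(t)\,w^*(\mathbf r),\qquad
 \int|f|^2dt=1,\quad \max|w|=1. \label{E}
\end{equation}
Here $w$ is the spatial mode function, and $\eta$ is the overall detection
efficiency for an ideally placed atom. Suppose that the two transitions have
the same dipole orientation and nearly the same wavelength, so that
$L_{g\mu}=\sqrt{\gamma_g/\gamma_h}\,L_{h\mu}$. Then Eq.~(\ref{match}) says
that the stimulating pulse passes the atom in the mode accepted by the
detector, shifted in frequency by the $g$--$h$ splitting. It contains at most
$\alpha^2\gamma_h/\gamma_g$ photons.

Let $\Psi$ be the total state and $\psi_a=\bra a\Psi\rangle$ its components.
The mean number of photons emitted spontaneously on $e\to a$ is
$n_a=\gamma_a\int\|\psi_e\|^2dt$. Our basic result is that, under condition
(\ref{match}),
\begin{equation}
 \psi_g=\alpha\,b\,\psi_h+\chi,\qquad \|\chi\|^2=n_g, \label{id}
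\end{equation}
where every component of $\chi$ contains a photon emitted spontaneously by
this atom on $e\to g$.

To prove it, we project the Schr\"odinger equation on $g$ and on $h$:
\begin{align}
 i\dot\psi_g&=K\psi_g+S\psi_e+\sum_\mu L_{g\mu}B^\dagger_{g\mu}(t)\psi_e,
 \label{g}\\
 i\dot\psi_h&=K\psi_h+\sum_\mu L_{h\mu}B^\dagger_{h\mu}(t)\psi_e. \label{h}
\end{align}
The number of $e\to h$ photons minus $\ket h\bra h$ is conserved by
Eq.~(\ref{H}), and it is initially zero. Hence $b\psi_a=0$ for $a\ne h$.
Applying $b$ to Eq.~(\ref{h}) and using
$[b,B^\dagger_{h\mu}(t)]=v_\mu^*(t)$, we find for $\phi=b\psi_h$
\begin{equation}
 i\dot\phi=K\phi+E\psi_e. \label{phi}
\end{equation}
We subtract $\alpha$ times Eq.~(\ref{phi}) from Eq.~(\ref{g}). The laser term
cancels by Eq.~(\ref{match}), whatever $\psi_e$ may be. Since
$\chi=\psi_g-\alpha\phi$ vanishes initially,
\begin{equation}
 \chi(t)=-i\int_0^t dt'\,U(t,t')\sum_\mu L_{g\mu}B^\dagger_{g\mu}(t')\,
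 \psi_e(t'), \label{chi}
\end{equation}
where $U$ is the unitary propagator generated by $K$. It does not act on the
field of this atom, so every term of $\chi$ contains a photon. By causality,
$B_{g\mu}(t'')\psi_e(t')=0$ for $t''>t'$. Only the commutator therefore
contributes to $\|\chi\|^2$, and it gives
$\int\sum_\mu\|L_{g\mu}\psi_e\|^2dt'=n_g$. This proves Eq.~(\ref{id}). The
same calculation applied to Eq.~(\ref{h}) gives $\|\psi_h\|^2=n_h$.

We never had to solve for $\psi_e$. Saturation, Doppler shifts, dephasing and
reexcitation from $g$ all change $\psi_e$, but they change it in the same way
for the two branches.

A Bell state of atoms $j=1,2$ is prepared as follows.

1. Both atoms are prepared in $\ket s$.

2. The pump and stimulating pulses are applied, and $\ket e$ is left to decay.

3. The modes $b_1,b_2$ are mixed on a beam splitter with outputs
$c_\sigma=(b_1+i\sigma b_2)/\sqrt2$, $\sigma=\pm1$. We keep the run if exactly
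one of the two detectors fires. Dark counts are neglected.

4. A local measurement checks that each atom is in the span of $\ket g$ and
$\ket h$, without distinguishing these levels.

Let $\Psi_{aa'}$ be the final component with atom 1 in $a$ and atom 2 in $a'$.
Applying Eq.~(\ref{id}) to each atom and projecting all fields on the vacuum
gives
\begin{equation}
 \alpha\bra\vac b_1\Psi_{hg}=\bra\vac\Psi_{gg}=\alpha\bra\vac b_2\Psi_{gh}.
 \label{two}
\end{equation}
Consequently, if the detected photon is the only one emitted spontaneously,
the unnormalized conditional state is
\begin{equation}
 \frac1\alpha\,\ket{\Phi_\sigma}\otimes\bra\vac\Psi_{gg},\qquad
 \ket{\Phi_\sigma}=\frac{\ket{hg}+i\sigma\ket{gh}}{\sqrt2}. \label{bell}
\end{equation}
The motion is contained in the second factor and has separated exactly. The
two atoms need not have the same pump, temperature or collection efficiency.

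\section{Multiple scattering and Bell's inequalities}

We now include any number of undetected photons. In this section the atoms are
independent and identical, so $\Psi$ is a product of two equal single-atom
states. We define
\begin{equation}
 q=\|\psi_g\|^2,\qquad p=\|\phi\|^2,\qquad
 d=\frac12\Big(q-\frac{|\langle\phi|\psi_g\rangle|^2}{p}\Big).
\end{equation}
The number $2d$ is the squared distance from $\psi_g$ to the line spanned by
$\phi$. Equation (\ref{id}) therefore gives
\begin{equation}
 0\le d\le n_g/2,\qquad |\sqrt q-\alpha\sqrt p\,|\le\sqrt{n_g}. \label{d}
\end{equation}

Suppose that exactly one photon is counted, in output $\sigma$. The part of
the conditional state with one atom in $g$ is
\begin{equation}
 \tfrac12(\phi\otimes\psi_g+\psi_g\otimes\phi)\ket{\Phi_\sigma}
 +\tfrac12(\phi\otimes\psi_g-\psi_g\otimes\phi)\ket{\Phi_{-\sigma}} .
\end{equation}
The two coefficients have opposite exchange symmetry, so they are orthogonal.
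Their squared norms are $p(q-d)$ and $pd$.

For the part with both atoms in $h$, write $\psi_h=b^\dagger\phi+\psi_\perp$,
with $b\psi_\perp=0$ and $\|\psi_\perp\|^2=n_h-p$. The coefficient of
$\ket{hh}$ is $(\phi\otimes\psi_\perp+i\sigma\psi_\perp\otimes\phi)/\sqrt2$,
with squared norm $p(n_h-p)$. It still contains an $e\to h$ photon, so it is
orthogonal to the other two coefficients. The conditional state and the total
success probability are thus
\begin{align}
 \rho_\sigma&=\frac{(q-d)\ket{\Phi_\sigma}\bra{\Phi_\sigma}
 +d\,\ket{\Phi_{-\sigma}}\bra{\Phi_{-\sigma}}+(n_h-p)\ket{hh}\bra{hh}}
 {q+n_h-p}, \label{rho}\\
 P&=2p\,(q+n_h-p). \label{P}
\end{align}
In particular, the infidelity obeys
\begin{equation}
 \epsilon=1-\bra{\Phi_\sigma}\rho_\sigma\ket{\Phi_\sigma}
 \le\frac{n_h+n_g/2}{q}. \label{eps}
\end{equation}
This bound also holds for detectors that do not resolve the photon number.
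The two-photon events then add at most $p^2$ to the total weight
$2p(n_h-p)$ of $\ket{hh}$, which stays below $2pn_h$.

In the usual scheme, $d/q$ is a fixed motional error, equal to $D(T)/2$ in the
notation of Ref.~\cite{PRSG}. Here it is bounded by the probability of a
spontaneous emission, and it vanishes with it.

For a test of Bell's inequalities we choose the analyzers after step 4, in the
equatorial plane of the $g,h$ Bloch spheres. The state $\ket{hh}$ then gives
no correlation, and $\Phi_{\pm\sigma}$ give opposite correlations. With the
optimal angles, the combination of Ref.~\cite{CHSH} equals
\begin{equation}
 2\sqrt2\,\frac{q-2d}{q+n_h-p}\ \ge\ 2\sqrt2\,\frac{q-n_g}{q+n_h}
 \qquad(n_g\le q).
\end{equation}
It exceeds 2 whenever $n_g/q$ and $n_h/q$ are small. We show next that this
can be achieved at any temperature, so the condition $T<T_{cr}$ of
Ref.~\cite{PRSG} is no longer needed.

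\section{Effect of the atomic motion on the success probability}

The results so far are exact within the model (\ref{H}). We now evaluate $q$
and $n_a$ for simple pulses, to leading order in $1/\alpha^2$, by the standard
adiabatic elimination of $\ket e$ \cite{Reiter}.

In this section the trap is the same in all levels and there is no bath. Let
$f$ be real and smooth, with duration $\tau$, and set
$\Omega=\alpha\sqrt{\gamma_h\eta}$. We take a plane-wave pump with the same
envelope and the same peak coupling as the stimulating pulse. Apart from the
decay, the Hamiltonian is
\begin{equation}
 K+\Delta\ket e\bra e+\Omega f(t)\big(\ket eA+A^\dagger\bra e\big),\qquad
 A=e^{i\mathbf k_L\cdot\mathbf r}\bra s+w(\mathbf r)\bra g .
\end{equation}
We choose the detuning $\Delta=2\Omega^2/\pi$ and let $\alpha$ grow at fixed
$\tau$. Then $\Delta$ becomes large compared with $1/\tau$, $\Gamma$ and the
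Doppler shifts. The lower-level part $\psi$ of the state evolves with
\begin{equation}
 H_{\rm eff}=K-\frac\pi2f^2(t)A^\dagger A,\qquad
 \psi_e\simeq-\frac{\Omega f}{\Delta}A\psi . \label{eff}
\end{equation}
Since $\|A\|^2\le2$, we have $\int\|\psi_e\|^2dt\le\pi^2/(2\Omega^2)$ to
leading order. All the $n_a$ thus fall as $1/\alpha^2$, while $q$ tends to a
limit that does not depend on $\alpha$.

The limit is explicit when $\tau$ is so short that the atom moves much less
than a wavelength during the pulse. Such a $\tau$ exists at any temperature.
We may then drop $K$ in Eq.~(\ref{eff}). The mean value of $A^\dagger A$ keeps
its initial value 1, so
\begin{equation}
 n_a=\frac{\gamma_a}{\gamma_h}\,\frac{\pi^2}{4\alpha^2\eta}. \label{n}
\end{equation}
At each position, $A^\dagger A$ has rank one and eigenvalue $y=1+|w|^2$. The
amplitude from $s$ to $g$ is therefore
$w^*e^{i\mathbf k_L\cdot\mathbf r}(e^{i\pi y/2}-1)/y$. Averaging over the
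position of the atom gives
\begin{equation}
 q=\Big\langle\frac{4|w|^2}{y^2}\sin^2\frac{\pi y}{4}\Big\rangle
 \ \ge\ \langle|w|^2\rangle\equiv\zeta, \label{q}
\end{equation}
because $\sin(\pi y/4)\ge y/2$ for $0\le y\le2$. The number $\zeta$ is the
ordinary thermal reduction of the collection efficiency, and it is positive at
every temperature.

Equations (\ref{d}) and (\ref{P}) give $P\simeq2q^2/\alpha^2$. Combining this
with Eqs.~(\ref{eps}), (\ref{n}) and (\ref{q}), we obtain $\epsilon\to0$ as
$\alpha\to\infty$, with
\begin{equation}
 P\ \ge\ \frac{8}{\pi^2}\,\frac{\zeta^3}{1+\gamma_g/(2\gamma_h)}\;\eta\,\epsilon
 \label{rate}
\end{equation}
to leading order. The usual scheme with ideal motionless atoms has
$P\simeq2\eta\epsilon$ for small $\eta$. The motion now costs only a constant
factor in the success probability.

For the traps and the aperture of Ref.~\cite{PRSG}, Appendix 1 gives
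$\zeta\ge\exp(-0.064\,T/T_{cr})$. Take $\gamma_g=\gamma_h$. At $T=T_{cr}$,
where Eq.~(\ref{old}) is at most $0.37$, we find $P\ge0.44\,\eta\epsilon$ with
$\epsilon$ as small as desired. At $T=5T_{cr}\approx100~\mu$K, where
Eq.~(\ref{old}) is below $0.01$, we still have $P\ge0.2\,\eta\epsilon$.

A unitary correction of the recoil cannot reproduce this result. Appendix 2
shows that, with single-mode collection, any such correction leaves an error
that is strictly positive at every $T>0$ and does not decrease with the
excitation probability.

\section{Quantum CNOT gate}

We now give each atom a logical qubit, with Pauli operators $X_j$ and $Z_j$.
It may be a twofold degeneracy of the levels, or a separate memory. We include
it in $\mathcal M$ and require that it does not appear in $H_0$, $K$ or $S$.
The operators $L_{a\mu}$ may act on it, so a lost photon may destroy the
qubit. The atoms may again be different, and they may share their motion.

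After steps 1--4 we consume the Bell state by gate teleportation
\cite{Eisert}. As in Ref.~\cite{PRSG}, local operations are taken to be ideal.

5. We apply $Z_1$ if atom 1 is in $\ket h$, and $X_2$ if atom 2 is in
$\ket h$.

6. We measure each atom in the basis $(\ket g+s_j\ket h)/\sqrt2$, $s_j=\pm1$,
without disturbing its qubit.

7. We apply the local operation
$\hat G_\kappa=e^{i\kappa\pi(1-Z_1-X_2)/4}Z_1$, where $\kappa=\sigma s_1s_2$.

Let $Q=\|\bra\vac\Psi_{gg}\|^2$ be the probability that both atoms reach $g$
without spontaneous emission. Let $N$ be the mean total number of photons
emitted spontaneously by the two atoms. We shall prove that, for every input
state, including one entangled with other systems, the success probability and
the fidelity with the ideal CNOT output satisfy
\begin{equation}
 P\ge\frac{2Q}{\alpha^2},\qquad F\ge\frac{1}{1+3N/Q}. \label{F}
\end{equation}

The vacuum component of $\Psi$ evolves with the Hamiltonian (\ref{H}), with
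the field terms replaced by $-i\Gamma\ket e\bra e/2$ for each atom. This
evolution does not involve the qubits. For an input state $\ket x$ we thus
have $\bra\vac\Psi_{gg}=\ket x\otimes\ket m$, where $\ket m$ does not depend on
$x$ and has squared norm $Q$. Steps 5 and 6 turn the state (\ref{bell}) into
\begin{equation}
 \frac{s_1}{2\alpha}\,\hat B_\kappa\ket x\otimes\ket m,\qquad
 \hat B_\kappa=\frac{Z_1+i\kappa X_2}{\sqrt2}=Z_1e^{i\kappa\pi Z_1X_2/4}.
\end{equation}
Up to local transformations, $\hat B_\kappa$ is the Bell operator of
Ref.~\cite{PRSG}, but without the factors that depend on the atomic positions.
With the projector $R=(1-Z_1)(1-X_2)/4$, step 7 gives
\begin{equation}
 \hat G_\kappa\hat B_\kappa=e^{i\kappa\pi R}=1-2R,
\end{equation}
which is the CNOT gate. The eight outcomes $(\sigma,s_1,s_2)$ produce this
exact gate with total probability $2Q/\alpha^2$.

All other accepted events belong to orthogonal states of the field, so they
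add incoherently. Hence $F\ge2Q/(\alpha^2P)$, and it remains to bound $P$ from
above. Let $\Pi_j$ project atom $j$ on the span of $g$ and $h$. The
probability of a count is at most the mean number of photons at the detectors,
so
\begin{equation}
 P\le\|b_1\Pi_1\Pi_2\Psi\|^2+\|b_2\Pi_1\Pi_2\Psi\|^2 .
\end{equation}
Equation (\ref{id}) for atom 1 gives
$\alpha b_1\Pi_1\Pi_2\Psi=\ket h_1\,\Pi_2(\psi_g-\chi)$. The vacuum component
of this vector has squared norm $Q$. The rest has norm at most
$\sqrt N+\sqrt{n_{g1}}$, since the probability that $\Psi$ contains a photon
is at most $N$. The same holds for atom 2, and $n_{g1}+n_{g2}\le N$. Therefore
\begin{equation}
 \alpha^2P\le2Q+\sum_{j}\big(\sqrt N+\sqrt{n_{gj}}\big)^2
 \le2Q+(3+2\sqrt2)N\le2Q+6N,
\end{equation}
which proves Eq.~(\ref{F}).

Unlike Eq.~(\ref{old}), this bound has no factor $1-D(T)$. For independent
identical atoms and the pulses of Section IV we have $Q=q^2$ and
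$N=\pi^2\Gamma/(2\alpha^2\eta\gamma_h)$. To leading order,
\begin{equation}
 1-F\le\frac{3\pi^2\Gamma}{2\gamma_h\zeta^2\eta\,\alpha^2},\qquad
 P\ge\frac{4\gamma_h}{3\pi^2\Gamma}\,\zeta^4\,\eta\,(1-F).
\end{equation}
The preparation and the measurement of the four Bell states differ from the
CNOT gate by local operations, so they are covered by the same bound.

If the operators $L_{a\mu}$ do not act on the qubits either, a failure in
steps 1--4 leaves the input intact. These steps can then be repeated until
they succeed, and the gate becomes deterministic. For independent identical
atoms its infidelity obeys the sharper bound (\ref{eps}).

\section{Discussion}

The scheme needs more than that of Ref.~\cite{PRSG}. It uses additional
levels, the local measurements of steps 4 and 6, and a second lens to bring
the stimulating pulse into the collection mode. This pulse has a few times
$10^4$ photons for $\eta=\epsilon=10^{-2}$ and $\gamma_g=\gamma_h$, and it must
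be filtered out before the detectors. The detection must also select one
temporal mode. This can be done with a quantum pulse gate \cite{Eckstein}, or
by capturing the mode in an empty cavity \cite{CZKM}, closing its input, and
counting the photons that leave it. As in any single-photon scheme, the
relative optical phase of the two arms must be controlled.

A possible level scheme for the Bell state is found in $^{133}$Ba$^+$. One may
take $s$ in $5D_{3/2}$ and $e=\ket{6P_{1/2},F=1,m=1}$. The levels $g$ and $h$
are the two $m=0$ ground states, about 10~GHz apart, which are reached from $e$
by the same dipole component. We have not analyzed the full level structure of
this or any other atom.

The effect of deviations from the model can be bounded. Suppose that the
Hamiltonian in $g$ is $K+W$, and that $S=\alpha E+S'$. The derivation of
Eq.~(\ref{chi}) then gives
\begin{equation}
 \|\chi\|\le\sqrt{n_g}+\int\|W\psi_g+S'\psi_e\|\,dt,
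\end{equation}
and the square of the right-hand side replaces $n_g$ in Section III. For the
short pulses of Section IV, a mode error $|S'|\le\vartheta\,\Omega|f|$
contributes at most $\pi\vartheta/2$ to the integral. The wavelength difference
of the two transitions gives only $\vartheta\approx2\times10^{-5}$, for a
splitting of 10~GHz and a displacement of 100~nm. The light shift of $h$ by the
stimulating pulse is more important. It produces a position-dependent phase of
order $\Delta$ divided by the $g$--$h$ splitting, which has to be kept small or
compensated.

We have not removed multiple scattering. The gain over two-photon schemes,
whose success probability is $\eta^2/2$, therefore appears when $\eta$ is small
compared with the tolerated error. However, the state (\ref{rho}) is well
suited to the distillation method of Campbell and Benjamin \cite{Campbell},
which cannot correct the usual recoil errors \cite{Apolin}. Since
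$\rho_\sigma$ has no $\ket{gg}$ component, their parity check on two
independent copies removes $\ket{hh}$ completely. The remaining infidelity is
$2d(q-d)/q^2\le n_g/q$. It can be made small by choosing a weak $e\to g$
transition and a stronger laser.

Two extensions follow directly from Eq.~(\ref{id}). First, $H_0$ is arbitrary,
so the cancellation also covers phonon coupling, spectral diffusion and fast
dephasing of the excited level. They affect the bounds (\ref{eps}) and
(\ref{F}) only through the probabilities that appear there. Earlier methods
rephase quasi-static fluctuations \cite{Uysal}, or suppress their effect by a
large detuning \cite{Matsuzaki}. Second, for any number of atoms, repeated use
of Eq.~(\ref{id}) shows that all ways of emitting $l$ photons into the modes
$b_j$, and no others, leave the same vector
$\alpha^{-l}\bra\vac\Psi_{g\ldots g}$ in $\mathcal M$. The motion thus also
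separates in linear optical networks that act on these modes, which may help
in building the many-atom logic blocks envisaged in Ref.~\cite{PRSG}.

\section*{Appendix 1}

We first bound $\zeta$. For a mode matched to the dipole pattern within a cone
of half-angle $\theta_0$ around the $z$ axis, $w(\mathbf r)$ is the average of
$e^{i\mathbf k\cdot\mathbf r}$ over a probability distribution of wave vectors
in that cone. A thermal atom in a harmonic trap centered on the focus has
independent Gaussian coordinates with variances $\sigma_i^2$. Averaging over
two independent wave vectors and using Jensen's inequality, we get
\begin{equation}
 \zeta=\Big\langle e^{-\frac12\sum_i\sigma_i^2(k_i-k_i')^2}
 \Big\rangle_{\mathbf k,\mathbf k'}
 \ge\exp\Big(-\sum_i\sigma_i^2\,\mathrm{Var}\,k_i\Big).
\end{equation}
Inside the cone, $\mathrm{Var}\,k_x+\mathrm{Var}\,k_y\le k^2\sin^2\theta_0$ and
$\mathrm{Var}\,k_z\le k^2(1-\cos\theta_0)^2/4$. With the classical variances
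and the definition of $T_{cr}$ used in Ref.~\cite{PRSG},
$k^2\sigma_i^2=(T/T_{cr})(\nu_{\rm eff}/\nu_i)^2$. The values given there are
$\theta_0=\pi/4$, $\nu_x=\nu_y=200$~kHz, $\nu_z=50$~kHz and
$\nu_{\rm eff}=55$~kHz. They yield
\begin{equation}
 -\ln\zeta\le(0.038+0.026)\,T/T_{cr}=0.064\,T/T_{cr}.
\end{equation}

The factor $8/\pi^2$ in Eq.~(\ref{rate}), in place of 2, is due only to our
simple pulses. To see this, consider an atom at rest at $w=1$, with $\Delta=0$,
in the limit $\Gamma\to\gamma_h$. We shape a real pump coupling $\Omega_p(t)$
by the method of Ref.~\cite{Vasilev}. The amplitudes without emission obey
\begin{equation}
 i\dot u_s=\Omega_pu_e,\qquad i\dot u_g=\Omega fu_e,\qquad
 i\dot u_e=\Omega_pu_s+\Omega fu_g-i\Gamma u_e/2 .
\end{equation}
Fix $q<1$ and set $u_e=i\sqrt q\,f/\Omega$ and $u_g=\sqrt q\int_0^tf^2dt'$,
which solve the second equation. Define $u_s>0$ by
$u_s^2=1-u_g^2-|u_e|^2-\Gamma\int_0^t|u_e|^2dt'$, which is possible for large
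$\Omega$. The third equation then determines $\Omega_p$, and the first follows
from the balance of probability. We find $n_h=q/(\alpha^2\eta)$ and
$p=\eta n_h$. Equations (\ref{rho}) and (\ref{P}) give
$P\ge2q^2\eta\epsilon$, with $q$ as close to 1 as desired.

\section*{Appendix 2}

In the usual scheme the atom that does not emit stays in $\ket g$, and its
motion is unaffected. Let each atom start in the motional state $\varrho$. For
weak excitation, a detection at time $t$ applies the operator
\begin{equation}
 \ket{hg}\,(M\otimes1)+i\sigma\ket{gh}\,(1\otimes M)
\end{equation}
to $\varrho\otimes\varrho$. For impulsive excitation and single-mode
collection, $M\propto w^*(\mathbf r(t))\,e^{i\mathbf k_L\cdot\mathbf r(0)}$ in
the interaction picture \cite{Apolin}.

Allow any correction by unitaries $U_{hg}$ and $U_{gh}$ that are controlled by
the internal state. They may depend on $t$, and they may act jointly on the
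motion of both atoms and on ancillas in a state $\varrho_A$. The Bell fidelity
is at most $(1+\mathcal V)/2$, where
\begin{equation}
 \mathcal V=\frac{\big|\tr\big[U_{gh}^\dagger U_{hg}\,
 (M\varrho\otimes\varrho M^\dagger\otimes\varrho_A)\big]\big|}
 {\tr(M\varrho M^\dagger)}
 \le\frac{\|M\varrho\|_1^2}{\tr(M\varrho M^\dagger)} \label{floor}
\end{equation}
and $\|\cdot\|_1$ is the trace norm. The right-hand side is the Uhlmann
fidelity \cite{Uhlmann} between the states of the purifying system with and
without an emission.

By the polar decomposition, $\|M\varrho\|_1=\tr(\varrho^{1/2}JM\varrho^{1/2})$
for a partial isometry $J$. The Cauchy--Schwarz inequality then shows that the
right-hand side of Eq.~(\ref{floor}) is at most 1. Equality requires that
$JM\varrho^{1/2}$ be proportional to $\varrho^{1/2}$, and that $J$ preserve
the norm on the range of $M\varrho^{1/2}$. A thermal state at $T>0$ has full
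rank, so equality would force $M^\dagger M$ to be a multiple of the identity.
But $M^\dagger M$ is unitarily equivalent to a multiple of $|w(\mathbf r)|^2$,
which is not constant for a focused mode. The bound (\ref{floor}) is therefore
strictly below 1, and it does not depend on the excitation probability.

The present scheme avoids this bound because, by Eq.~(\ref{two}), the same
nonunitary operator acts on the motion in both branches.

\end{document}
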